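\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\cU}{\mathcal U}

\title{Geodesics between vertices of the dodecahedron and other Platonic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count geodesics between prescribed vertices of Platonic surfaces. For every pair of vertices of the dodecahedron we obtain exact quadratic asymptotics with a power saving. In particular, the limiting proportion of saddle connections that are closed is $59(7-\sqrt5)/7722$. We extend the count of $31$ classes of closed saddle connections, due to Athreya, Aulicino and Hooper, to all endpoints. Both results come from identifying the Veech orbit of the unfolded dodecahedron with the set of all quintuples of involutions in $A_5$ whose product has order three, up to automorphism. We also show that a Platonic surface of genus zero has a closed saddle connection exactly when it is the dodecahedron or a doubled $n$-gon with $n$ not a power of two. Finally, we settle the existence question in every genus for triangular and square faces.
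\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we determine where the geodesics leaving a vertex of the dodecahedron end, both up to affine equivalence and asymptotically in their length. We also decide whether a geodesic can return to its starting vertex on any Platonic surface that has genus zero or is made of triangles or squares.

A \emph{saddle connection} is a geodesic segment that joins two vertices and has no vertex in its interior. It is \emph{closed} if the two vertices agree. Davis, Dods, Traub and Yang \cite{DDTY} showed that the tetrahedron and the cube have no closed saddle connections, and computed how often each vertex occurs as an endpoint. Fuchs \cite{Fu16} treated the octahedron and the icosahedron. These four solids unfold to covers of a torus. The dodecahedron does not, and Athreya and Aulicino \cite{AA} exhibited a closed saddle connection on it.

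Athreya, Aulicino and Hooper \cite{AAH} call two saddle connections \emph{unfolding-symmetric} if an affine automorphism of the unfolding, possibly reversing orientation, carries a lift of one to a lift of the other. Their main theorem, proved by computer, is that the closed saddle connections of the dodecahedron form $31$ classes. It does not say how frequent they are. Fuchs \cite{Fu21} later studied geodesics between vertices of the dodecahedron experimentally. There are counting results for Platonic unfoldings that cover a torus \cite{AL} and, in averaged form, for prisms \cite{GLS}. We know of none that distinguishes endpoints on the dodecahedron.

All edges have length one. Let $N(v,w;L)$ be the number of oriented saddle connections from $v$ to $w$ of length at most $L$. The \emph{distance} between two vertices is measured in the edge graph. Our main result is the following.

\begin{theorem}\label{thm:count}
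There is $\delta>0$ such that, for vertices $v,w$ of the dodecahedron at distance $d$,
\[
N(v,w;L)=\frac{2\cot(\pi/5)}{\pi}\cdot\frac{a_d+(3-\sqrt5)\,b_d}{12636}\,L^2+O(L^{2-\delta}),
\]
where $a_d$ and $b_d$ are given by
\[
\begin{array}{l|cccccc}
d&0&1&2&3&4&5\\ \hline
\text{number of vertices }w&1&3&6&6&3&1\\
a_d&0&875&0&837&875&2364\\
b_d&1062&705&670&483&705&426
\end{array}
\]
In particular, the proportion of closed saddle connections among those of length at most $L$ tends to
\[
\frac{59\,(7-\sqrt5)}{7722}\approx 0.0364 .
\]
\end{theorem}

The unfolding of the dodecahedron covers the double pentagon. There every saddle connection is the image of a side or of a diagonal under an affine automorphism, and we call it \emph{short} or \emph{long} accordingly. The numbers $a_d$ and $b_d$ account for these two kinds. The first column of the next theorem is the main theorem of \cite{AAH}.

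\begin{theorem}\label{thm:classes}
The distance between the endpoints is constant on each unfolding-symmetry class of saddle connections of the dodecahedron, except that distances $1$ and $4$ always occur together. The numbers of classes are
\[
\begin{array}{l|ccccc}
d&0&1\text{ and }4&2&3&5\\ \hline
\text{short}&0&78&0&84&49\\
\text{long}&31&64&54&47&15\\ \hline
\text{total}&31&142&54&131&64
\end{array}
\]
\end{theorem}

The solids are not the only Platonic surfaces of genus zero. The others are the \emph{doubled $n$-gons}, made by gluing two regular $n$-gons along their boundaries. Their saddle connections project to billiard trajectories between corners of the $n$-gon. Let $\psi(n)=n\prod(1+1/\ell)$, the product being over the primes $\ell$ dividing $n$.

\begin{theorem}\label{thm:spheres}
A Platonic surface of genus zero has a closed saddle connection if and only if it is the dodecahedron or a doubled $n$-gon with $n$ not a power of two. On the doubled $n$-gon, for some $\delta>0$,
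\[
N(v,v;L)=\frac{2\sin(2\pi/n)}{(n-2)\pi}\left(\frac{m-1}{3}-\frac{\epsilon}{\psi(n)\sin^2(\pi/n)}\right)L^2+O(L^{2-\delta}),
\]
where $m$ is the largest odd divisor of $n$, and $\epsilon$ is $1$ for odd $n$ and $0$ for even $n$.
\end{theorem}

For triangles and squares, \cite[\S5]{AAH} excludes closed saddle connections when an odd number of faces meet at each vertex. We remove this hypothesis and obtain an exact criterion.

\begin{theorem}\label{thm:arith}
A Platonic surface of any genus made of triangles has a closed saddle connection if and only if it has at most three vertices. One made of squares has a closed saddle connection if and only if it has at most two vertices.
\end{theorem}

The key to Theorems \ref{thm:count} and \ref{thm:classes} is Proposition \ref{prop:transitive}. The Veech group of the unfolded dodecahedron has index $2106$ in that of the double pentagon \cite{AAH}. We observe that $2106$ is also the number of quintuples of involutions in $A_5$ with product of order three, up to automorphism. Every such quintuple therefore occurs as a monodromy, and questions about geodesics become counts in $A_5$ that can be done by hand.

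Letting a Veech group act on monodromy data is an idea of Schmith\"usen \cite{Sch}, developed for regular polygons by Finster \cite{Fin}; see Chen \cite{Chen} for its relation to Nielsen classes. Aulicino \cite{Aul} related the monodromy of a Platonic unfolding to the rotation group. The use of half-turns to rule out closed saddle connections comes from \cite[\S5]{AAH}; see also \cite{Tro}.

\begin{remark}
The index $2106$ is the only computer-derived input. We quote it and do not reprove it. For faces with at least five sides and positive genus, Theorem \ref{thm:general} reduces existence and counting to one finite orbit, but we have no criterion in closed form.
\end{remark}

\subsubsection*{Organization}
In \S\ref{sect:folded} we encode a Platonic surface as a cover of a folded polygon, and in \S\ref{sect:counting} we prove a counting formula for all Platonic surfaces. We prove Theorem \ref{thm:count} in \S\ref{sect:dodec}, where we also count closed geodesics on the dodecahedron. Theorems \ref{thm:classes}, \ref{thm:spheres} and \ref{thm:arith} are proved in \S\ref{sect:classes}, \S\ref{sect:doubled} and \S\ref{sect:arith}.

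\section{Platonic surfaces and the folded polygon}\label{sect:folded}

In this section we introduce the base of our coverings and compute how its affine automorphisms act on them.

\subsection{Platonic surfaces}
A \emph{Platonic surface} $D$ is a closed connected oriented surface, glued edge to edge from regular $p$-gons, whose symmetry group is transitive on flags. Let $\Sigma$ be its set of vertices and $q$ the number of corners at each vertex. The group $G$ of orientation preserving symmetries acts simply transitively on corners. Thus $|G|=q|\Sigma|$, and vertex stabilizers are cyclic of order $q$. The group $G$ contains the half-turn about the midpoint of each edge and, if $p$ is even, about the center of each face.

The \emph{unfolding} $\tilde D$ is the smallest cover of $D$, branched over $\Sigma$, with trivial rotational holonomy. The \emph{Veech group} $V(\tilde D)$ consists of the derivatives of its orientation preserving affine automorphisms.

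\subsection{The folded polygon}
Let $P$ be a regular $p$-gon with corners numbered counterclockwise by $\bZ/p$. Side $i$ joins corners $i$ and $i+1$, and side $0$ is horizontal at the bottom. Glue each side to itself by the half-turn about its midpoint. The result is a flat sphere $Q$ with $p$ \emph{poles} of angle $\pi$ and one vertex $z$ of angle $(p-2)\pi$. For $p=5$ it is the quotient of the double pentagon by the hyperelliptic involution.

Saddle connections of $Q$ run from $z$ to $z$ and turn back when they meet a pole. For $1\le k\le p-2$, let $c_k$ be the oriented chord from corner $0$ to corner $k$. It is a saddle connection of length
\[
\ell_k=\sin(k\pi/p)/\sin(\pi/p).
\]
We omit $k=p-1$, because in $Q$ a side is equal to its own reverse.

Let $\rho:Q\to Q$ be the rotation taking corner $i$ to corner $i+1$. The horizontal chords cut $P$ into trapezoids, the top one being a triangle if $p$ is odd. The $j$-th trapezoid, $1\le j<p/2$, has left leg side $-j$ and right leg side $j$. The sum of its bases is $2\cot(\pi/p)$ times its height. Hence $Q$ has an affine automorphism $\tau$ that fixes the horizontal chords pointwise and has derivative
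\[
\pm T,\qquad T=\begin{pmatrix}1&2\cot(\pi/p)\\0&1\end{pmatrix}.
\]
Put $\cA=\langle\rho,\tau\rangle$. A \emph{shear of size $s$} is an element of $PSL(2,\bR)$ conjugate by a rotation to $\left(\begin{smallmatrix}1&\pm s\\0&1\end{smallmatrix}\right)$. The next lemma restates Veech's description of regular polygons.

\begin{lemma}\label{lem:veech}
The derivative $\cA\to PSL(2,\bR)$ has kernel $K$ of order $\gcd(2,p)$. Its image $\Gamma$ is a lattice of coarea $|K|(1-2/p)\pi$. Every oriented saddle connection of $Q$ is $f(c_k)$ for some $f\in\cA$ and a unique $k$. The stabilizer of $c_k$ is generated by an element whose derivative is a shear of size $2\cot(\pi/p)$.
\end{lemma}

\begin{proof}
An affine automorphism with derivative $\pm I$ preserves the Delaunay decomposition, whose only cell is $P$. So it is the identity or, for even $p$, the rotation $\rho^{p/2}$.

By \cite{Ve89}, $\Gamma$ is the triangle group $(2,p,\infty)$ for odd $p$, and its index two subgroup $(p/2,\infty,\infty)$ for even $p$. Its cusps are represented by the direction of $c_1$ and, for even $p$, that of $c_2$. Their stabilizers are generated by shears of size $2\cot(\pi/p)$, and every saddle connection direction is a cusp. The saddle connections parallel to a chord are chords, so each oriented saddle connection is some $f(c_k)$. The index $k$ is unique, because $c_1$ meets a pole and $c_k$ has exactly $k$ poles on its right for $k\ge2$.

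The chords parallel to $c_k$ cut $P$ into trapezoids with the same ratio as above. So the generating shear in that direction is realized by a twist fixing $c_k$, and this twist lies in $\cA$ by the first paragraph. Finally, $\rho^{p/2}$ does not fix $c_k$.
\end{proof}

\subsection{Labellings}

\begin{definition}
A \emph{labelling} $\lambda=(t_i;v_i)_{i\in\bZ/p}$ consists of involutions $t_i\in G$ and vertices $v_i\in\Sigma$ with $t_iv_i=v_{i+1}$.
\end{definition}

The group $G$ acts on labellings by $(t_i;v_i)\mapsto(gt_ig^{-1};gv_i)$. We write $[\lambda]$ for the orbit of $\lambda$.

Build a surface $X_\lambda$ from $G\times P$ by gluing side $i$ of $\{g\}\times P$ to side $i$ of $\{gt_i\}\times P$ by a half-turn. Mark corner $i$ of $\{g\}\times P$ with $gv_i$. Then $G$ acts on $X_\lambda$ from the left with quotient $Q$. We can read $[\lambda]$ off any lift of $P$: take the elements of $G$ that act as half-turns about the midpoints of its sides, and the marks at its corners.

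For $f\in\cA$, reading off a lift of $f(P)$ instead gives an orbit $f^*[\lambda]$. It describes the same marked $G$-surface, with its projection to $Q$ composed with $f^{-1}$. This defines a right action of $\cA$ on the finite set of orbits $[\lambda]$. The map $\rho^*$ shifts all indices by one.

\begin{lemma}\label{lem:twist}
Put $h_j=t_jt_{-j}$ and $H_j=h_1\cdots h_j$, with $H_0=1$. Then $\tau^*[\lambda]$ is represented by $t_0'=t_0$ and
\begin{align*}
v'_{-j}&=H_jv_{-j},& v'_{j+1}&=H_jv_{j+1}&&(0\le j<p/2),\\
t'_{-j}&=H_{j-1}t_jH_{j-1}^{-1},& t'_j&=H_{j-1}t_jt_{-j}t_jH_{j-1}^{-1}&&(1\le j<p/2).
\end{align*}
For even $p$, the remaining involution $t'_{p/2}$ is the conjugate of $t_{p/2}$ by $H_{p/2-1}$.
\end{lemma}

\begin{proof}
The $j$-th trapezoid of $\{1\}\times P$ lies in a horizontal cylinder. The preimages of the poles are equally spaced along its core, with half-turns $\dots,t_{-j},t_j,t_jt_{-j}t_j,\dots$ from left to right. The element $h_j$ translates the cylinder two such steps to the right, that is, by the sum of the bases. If the lower base is held fixed, the shear $T$ therefore moves the midpoints of the legs by one step and moves the upper base by $h_j$. Start from side $0$ and work upward. The lower base of the $j$-th trapezoid has already been moved by $H_{j-1}$, which gives the formulas.
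\end{proof}

A face of $D$ gives a labelling $\lambda_0$, consisting of the half-turns about its edge midpoints and of its vertices. Put $X=X_{\lambda_0}$. The map $X\to D$, $(g,x)\mapsto gx$, is $G$-equivariant and sends each marked point to its mark. Away from the vertices it is a locally isometric covering of degree $p$.

Let $\bar\Omega$ be the $\cA$-orbit of $[\lambda_0]$, and let $\Omega$ be the set of labellings $\lambda$ with $[\lambda]\in\bar\Omega$. The stabilizer of $\lambda$ in $G$ is isomorphic to the group of automorphisms of $X_\lambda$ over $Q$ that commute with $G$ and preserve the marks. Hence all $G$-orbits in $\Omega$ have the same size.

Circling corner $0$ counterclockwise, we cross sides $p-1,\dots,1,0$ in turn and sweep out each angle of the polygon once. So for every labelling in $\Omega$,
\begin{equation}\label{eq:product}
t_{p-1}\cdots t_1t_0\ \text{ is the counterclockwise rotation of $D$ through $(p-2)\pi$ about $v_0$.}
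\end{equation}

\section{Counting saddle connections on Platonic surfaces}\label{sect:counting}

We use the following theorem. The main term is due to Veech \cite{Ve89}. For the error term see \cite[\S2]{BNRW}.

\begin{theorem}\label{thm:orbit}
Let $\Gamma'\subset PSL(2,\bR)$ be a lattice. Let $x$ be a nonzero vector, taken up to sign, whose stabilizer in $\Gamma'$ is generated by a shear of size $s$. Then, for some $\delta>0$,
\[
\#\{y\in\Gamma'x:|y|\le L\}=\frac{s\,L^2}{|x|^2\operatorname{Area}(\mathbb H^2/\Gamma')}+O(L^{2-\delta}).
\]
\end{theorem}

\begin{lemma}\label{lem:equi}
Let $E\subset\bar\Omega$ be invariant under the stabilizer of $c_k$. The number of oriented saddle connections $f(c_k)$ of length at most $L$ with $f^*[\lambda_0]\in E$ is
\[
\frac{2p\cot(\pi/p)}{(p-2)\pi}\cdot\frac{|E|}{|\bar\Omega|}\cdot\frac{L^2}{\ell_k^2}+O(L^{2-\delta}).
\]
\end{lemma}

\begin{proof}
Let $u$ generate the stabilizer of $c_k$. We may assume that $E$ is the $u$-orbit of a single point $f_0^*[\lambda_0]$. Let $\cA'$ be the stabilizer of $[\lambda_0]$, let $\Gamma'$ be its image in $\Gamma$, and put $K'=K\cap\cA'$. By Lemma \ref{lem:veech}, $\Gamma'$ has coarea $|\bar\Omega||K'|(1-2/p)\pi$.

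We are counting the $\cA'$-orbit of $\gamma=f_0(c_k)$. The stabilizer of $\gamma$ in $\cA'$ is generated by $f_0u^{|E|}f_0^{-1}$. The size of a shear divided by the squared length of a vector that it fixes is invariant under $SL(2,\bR)$. So the size $s$ of this generator satisfies
\[
s/|\gamma|^2=2|E|\cot(\pi/p)/\ell_k^2 .
\]
The stabilizer in $\Gamma'$ of the holonomy vector of $\gamma$ is generated by a shear of size $s/e$, for some integer $e\geq1$. The holonomy map on $\cA'\gamma$ is then $e|K'|$-to-one. Apply Theorem \ref{thm:orbit}; the factors $e$ and $|K'|$ cancel.
\end{proof}

Among the labellings in $\Omega$ with $v_0=v$, let $\mu_k(v,w)$ be the proportion with $v_k=w$.

\begin{theorem}\label{thm:general}
On any Platonic surface there is $\delta>0$ such that
\[
N(v,w;L)=\frac{2q\cot(\pi/p)}{(p-2)\pi}\sum_{k=1}^{p-2}\frac{\mu_k(v,w)}{\ell_k^2}\,L^2+O(L^{2-\delta}).
\]
If the sum vanishes, then there is no saddle connection from $v$ to $w$.
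\end{theorem}

\begin{proof}
Let $O$ be the $G$-orbit of $(v,w)$. Each oriented saddle connection of $D$ has $p$ lifts to $X$. So $X$ has $p|O|N(v,w;L)$ oriented saddle connections of length at most $L$ whose pair of marks lies in $O$.

Each oriented saddle connection $f(c_k)$ of $Q$ has $|G|$ lifts to $X$. Their pairs of marks lie in $O$ exactly when $f^*[\lambda_0]$ belongs to
\[
E_k=\{[\lambda]\in\bar\Omega:(v_0,v_k)\in O\}.
\]
In particular, $E_k$ is invariant under the stabilizer of $c_k$. The $G$-orbits in $\Omega$ have equal size, so $|E_k|/|\bar\Omega|=|O|\mu_k(v,w)/|\Sigma|$. Now sum Lemma \ref{lem:equi} over $k$ and use $|G|=q|\Sigma|$. If the sum in the statement vanishes, then every $E_k$ is empty.
\end{proof}

\section{The dodecahedron unfolding}\label{sect:dodec}

In this section and the next, $D$ is the dodecahedron. Thus $p=5$, $q=3$, $G=A_5$ and $\operatorname{Aut}(G)=S_5$. We put $\varphi=(1+\sqrt5)/2$.

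\subsection{The rotation group}
Let $C$ be the set of $15$ involutions of $G$, and let $|y|$ denote the order of $y$. If $y\ne1$, there are exactly $|y|$ pairs $(a,b)\in C^2$ with $ab=y$. They form one cycle of the map
\[
\beta(a,b)=(b,bab)=(ay,by).
\]
For $y=1$ there are $15$ pairs, all fixed by $\beta$.

For $|y|=o$, let $\nu(o,m)$ be the number of $u\in C$ with $|yu|=m$. Let $M_r(y)$ be the number of $r$-tuples in $C$ with product $y$. It depends only on $|y|$, and $M_{r+1}(y)=\sum_{u\in C}M_r(yu)$. The class multiplication table of $A_5$ and this recursion give Table \ref{tab:A5}. One more step gives, for $|g|=3$,
\[
M_5(g)=3\cdot788+6\cdot837+6\cdot875=12636 .
\]

\begin{table}[ht]
\[
\begin{array}{c|cccc|ccc|cc}
o=|y|&\nu(o,1)&\nu(o,2)&\nu(o,3)&\nu(o,5)&M_2&M_3&M_4&F_3&F_5\\ \hline
1&0&15&0&0&15&30&1065&20&24\\
2&1&2&4&8&2&71&788&8&8\\
3&0&3&6&6&3&54&837&7&12\\
5&0&5&5&5&5&50&875&5&8
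\end{array}
\]
\caption{Factorizations in $A_5$. Here $F_m(y)$ is the number of ways to write $y$ as a product of two elements of order $m$.}\label{tab:A5}
\end{table}

\begin{lemma}\label{lem:types}
If $v$ and $w$ are at distance $d$, the three rotations carrying $v$ to $w$ have the following orders:
\[
\begin{array}{c|cccccc}
d&0&1&2&3&4&5\\ \hline
\text{orders}&1,3,3&2,5,5&3,5,5&2,3,3&2,5,5&2,2,2
\end{array}
\]
Conjugation by an odd permutation exchanges the cosets with $d=1$ and those with $d=4$.
\end{lemma}

\begin{proof}
View $v$ and $w$ as unit vectors in $\bR^3$. The rotations form a coset $h\langle g\rangle$, where $g$ fixes $v$, and $1+g+g^2$ is three times the projection onto $\bR v$. So their traces add up to $3\langle v,w\rangle$, which is $3,\sqrt5,1,-1,-\sqrt5,-3$ for $d=0,\dots,5$. Rotations of order $2$ and $3$ have traces $-1$ and $0$. The two classes of order $5$ have traces $\varphi$ and $1-\varphi$. For $d>0$ the sum determines the three traces. The two rotations of order $5$ have trace $\varphi$ when $d=1$ and trace $1-\varphi$ when $d=4$. An odd permutation exchanges these two classes.
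\end{proof}

\subsection{Monodromy}
We quote the following from \cite[\S9.5]{AAH}.

\begin{theorem}\label{thm:index}
The group $V(\tilde D)$ contains $-I$ and is a subgroup of index $2106$ in the Veech group of the double pentagon. Equivalently, its image in $PSL(2,\bR)$ has index $2106$ in $\Gamma$.
\end{theorem}

Let $\cX$ be the set of quintuples in $C$ whose product has order three. By \eqref{eq:product}, the product $t_4t_3t_2t_1t_0$ of a labelling in $\Omega$ is the rotation through five corners about $v_0$. The $20$ vertices give the $20$ elements of order three in this way. So the involutions determine the labelling, and we regard $\Omega$ as a subset of $\cX$.

It is convenient to use the coordinates
\begin{equation}\label{eq:x}
x=(x_1,\dots,x_5)=(t_3,\,t_2,\,t_1,\,t_4,\,t_4t_0t_4),\qquad h=x_1x_2,\quad h'=x_3x_4,\quad u=x_5 .
\end{equation}
The product $hh'u=t_3t_2t_1t_0t_4$ generates the stabilizer of $v_4$. After conjugation by $h'^{-1}$, Lemma \ref{lem:twist} reads
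\begin{equation}\label{eq:tau}
\tau:\ x\longmapsto\big(\beta(x_1,x_2),\ \beta(x_3,x_4),\ x_5\big).
\end{equation}

\begin{proposition}\label{prop:transitive}
We have $\Omega=\cX$. Moreover, an element of $\cA$ fixes the class of $\lambda_0$ in $\cX/S_5$ if and only if its derivative lies in $V(\tilde D)$.
\end{proposition}

\begin{proof}
The maximal subgroups of $A_5$ are copies of $A_4$ and dihedral groups of orders $6$ and $10$. In none of them does a product of five involutions have order three. So every element of $\cX$ generates $G$, and $S_5$ acts freely on $\cX$. Therefore
\[
|\cX/S_5|=20\cdot12636/120=2106 .
\]
The formulas for $\rho^*$ and $\tau^*$ commute with $S_5$, so $\cA$ acts on $\cX/S_5$.

The surface $X$ is connected, and its rotational holonomy is $\{\pm I\}$ because its vertices have angle $9\pi$. Its holonomy double cover has degree $10$ over $D$. Since the holonomy of $D$ has order $10$, this double cover is $\tilde D$.

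Suppose that $f$ fixes the class of $\lambda_0$ in $\cX/S_5$. Then $[\lambda_0]$ and $f^*[\lambda_0]$ describe isomorphic covers of $Q$. So $f$ lifts to $X$, hence to $\tilde D$, and its derivative lies in $V(\tilde D)$. By Theorem \ref{thm:index}, the orbit of this class has at least $2106$ elements. It is therefore all of $\cX/S_5$, and the second assertion follows by comparing indices.

The map $\cX/G\to\cX/S_5$ is two-to-one. To see that $\cA$ is transitive on $\cX/G$, it suffices to find one $x$ that $\tau$ sends to an odd conjugate of itself. Take
\[
x=\big((12)(45),\ (12)(45),\ (14)(25),\ (15)(24),\ (13)(45)\big).
\]
Its product has order three. The map \eqref{eq:tau} exchanges $x_3$ and $x_4$ and fixes the other entries, as does conjugation by $(45)$.
\end{proof}

\subsection{Counting by length}

\begin{proof}[Proof of Theorem \ref{thm:count}]
By Proposition \ref{prop:transitive}, the labellings in $\Omega$ with $v_0=v$ are all $12636$ quintuples with $t_4t_3t_2t_1t_0=g$, for a certain generator $g$ of the stabilizer of $v$.

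We have $v_1=t_0v$, and each $t_0$ has $M_4(gt_0)$ completions. The element $gt_0$ is conjugate to $t_0g$, which lies in the same coset $t_0\langle g\rangle$. By Lemma \ref{lem:types} and Table \ref{tab:A5}, the values of $12636\,\mu_1(v,w)$ for $d=0,\dots,5$ are
\[
0,\quad 875,\quad 0,\quad 837,\quad 875,\quad 3\cdot788 .
\]
These are the numbers $a_d$.

Next, $v_2=yv$ with $y=t_1t_0$. Thus $12636\,\mu_2(v,w)$ is the sum of $M_2(y)M_3(yg^{-1})$ over the three rotations $y$ carrying $v$ to $w$. Multiplication by $g^{-1}$ permutes them cyclically, so the sums are
\begin{align*}
d=0:&\quad 15\cdot54+3\cdot54+3\cdot30=1062,& d=1,4:&\quad 2\cdot50+5\cdot50+5\cdot71=705,\\
d=2:&\quad 3\cdot50+5\cdot50+5\cdot54=670,& d=3:&\quad 2\cdot54+3\cdot54+3\cdot71=483,\\
d=5:&\quad 3\cdot2\cdot71=426.
\end{align*}
These are the numbers $b_d$. Shifting indices by three gives $\mu_3(v,w)=\mu_2(w,v)$. Since $\ell_1=1$, $\ell_2=\ell_3=\varphi$ and $2\varphi^{-2}=3-\sqrt5$, Theorem \ref{thm:general} gives the asymptotic formula. Each $\mu_k(v,\cdot)$ has total mass one, so the limiting proportion of closed saddle connections is
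\[
\frac{1062}{12636}\cdot\frac{3-\sqrt5}{4-\sqrt5}=\frac{59(7-\sqrt5)}{7722}.\qedhere
\]
\end{proof}

The same argument counts families of parallel closed geodesics.

\begin{corollary}
The number of maximal cylinders of circumference at most $L$ on the dodecahedron is
\[
\frac{205\tan(\pi/5)}{108\,\pi}\,L^2+O(L^{2-\delta}).
\]
\end{corollary}

\begin{proof}
Suppose $f(c_1)$ has length $\ell$. The images under $f$ of the triangle and the trapezoid have base sums $\varphi\ell$ and $\varphi^2\ell$. Let $m$ be the order of $h$ for the triangle, or of $h'$ for the trapezoid. The preimage of the piece in $X$ consists of $30/m$ cylinders, each of circumference $m$ times the base sum. Each cylinder of $D$ has five isometric lifts to $X$.

Summing $M_2(h)M_3(h^{-1}g)$ shows that $|h|=1,2,3,5$ for $810$, $1674$, $3402$ and $6750$ of the quintuples with product $g$. Cyclically shifting $x$ gives the same distribution for $|h'|$. So the mean of $m^{-3}$ is $41/432$. By Lemma \ref{lem:equi}, the leading coefficient is
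\[
\frac{10\cot(\pi/5)}{3\pi}\cdot6\cdot\frac{41}{432}\cdot(\varphi^{-2}+\varphi^{-4}).
\]
Finally, $\varphi^{-2}+\varphi^{-4}=\tan^2(\pi/5)$.
\end{proof}

\section{Classes of saddle connections on the dodecahedron}\label{sect:classes}

In this section we prove Theorem \ref{thm:classes}. As in \cite[\S9]{AAH}, the classes correspond to orbits of a twist and a reflection. Proposition \ref{prop:transitive} lets us count these orbits by hand.

\subsection{Reduction to quintuples}
Let $J:Q\to Q$ be the reflection in the vertical axis of $P$. It acts on $\cX$ by exchanging $t_i$ and $t_{-i}$, that is,
\[
J:\ x\longmapsto(x_2,x_1,x_4,x_3,h'uh'^{-1}).
\]
With $\tau$ as in \eqref{eq:tau}, we have $J^2=1$ and $J\tau J=\tau^{-1}$ on $\cX$.

\begin{lemma}\label{lem:double}
The unfolding-symmetry classes of short saddle connections correspond bijectively to the $\langle\tau,J\rangle$-orbits in $\cX/S_5$. The same holds for long saddle connections.
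\end{lemma}

\begin{proof}
Let $\cA'_\pm$ be the stabilizer in $\langle\cA,J\rangle$ of the class of $\lambda_0$ in $\cX/S_5$. It contains $J$, because $D$ has a reflection symmetry, and its elements lift to $\tilde D$. By Proposition \ref{prop:transitive}, these lifts realize the derivatives of all affine automorphisms of $\tilde D$. An automorphism with derivative $\pm I$ preserves the Delaunay decomposition into pentagons, so it is a deck transformation over $Q$. Hence the affine automorphisms of $\tilde D$ are exactly the lifts of elements of $\cA'_\pm$.

The cover $\tilde D\to Q$ is regular, since $G$ lifts to the holonomy double cover of $X$. So the classes correspond to the $\cA'_\pm$-orbits of unoriented saddle connections of $Q$. Under $\langle\cA,J\rangle$ these saddle connections form two orbits, represented by side $0$ and by the horizontal diagonal. Both have stabilizer $\langle\tau,J\rangle$. The classes of each kind are thus the double cosets $\cA'_\pm\backslash\langle\cA,J\rangle/\langle\tau,J\rangle$, which are the stated orbits.
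\end{proof}

Put $g=hh'u$. The rotation $h$ carries $v_2$ to $v_4$, and $u$ is the half-turn about the midpoint of a lift of side $0$ issuing from $v_4$. By Lemma \ref{lem:types}, the distance $d$ between the endpoints is found as follows.
\begin{itemize}
\item For the long saddle connection, it is given by the three orders in the coset $\langle g\rangle h$.
\item For the short one, $gu=hh'$ has order $2$ when $d=5$, order $3$ when $d=3$, and order $5$ when $d\in\{1,4\}$.
\end{itemize}
These data depend only on the $\langle\tau,J\rangle$-orbit in $\cX/S_5$. Since $\Omega=\cX$, every odd conjugate of a quintuple also occurs, so distances $1$ and $4$ occur together. This proves the first assertion of Theorem \ref{thm:classes}.

\subsection{Orbits of the twist}
Fix $g=(123)$. Its centralizer $Z=\langle g,(45)\rangle$ in $S_5$ has order six. The $\tau$-orbits in $\cX/S_5$ are the $Z$-orbits of $\tau$-cycles of quintuples with product $g$.

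Call the set of quintuples with given $(h,h',u)$ a \emph{cell}. We cannot have $h=h'=1$. By \eqref{eq:tau}, the number of $\tau$-cycles in a cell is $15$ if $h$ or $h'$ is trivial, is $|h|$ if $|h|=|h'|$, and is $1$ otherwise.

\subsubsection*{Short saddle connections}
Fix $u$ and put $y=gu$. There are $60$ cells, one for each factorization $y=hh'$. Together they contain
\[
60+2\cdot14+M_2(y)+2F_3(y)+4F_5(y)
\]
cycles, which is $138,153,135$ for $|y|=2,3,5$. There are $3,6,6$ choices of $u$ respectively. This gives $414$ cycles with $d=5$, $918$ with $d=3$, and $810$ with $d\in\{1,4\}$.

\subsubsection*{Long saddle connections}
Fix $h$, and put $m=|h|$ and $o=|h^{-1}g|$. There are $15$ cells, one for each $u$. They contain $225$ cycles if $m=1$, and
\[
15+14\,\nu(o,1)+(m-1)\,\nu(o,m)
\]
cycles otherwise. Summing over the three elements of a coset gives
\[
\begin{array}{c|ccccc}
d&0&1,4&2&3&5\\ \hline
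\text{cycles}&225+15+27&20+35+61&25+35+39&18+27+37&3\cdot31\\
\text{cosets}&1&6&6&6&1
\end{array}
\]

\subsubsection*{The action of $Z$}
An element of $Z$ that fixes a cycle commutes with $u$, so it is $1$ or $(45)$. In the second case $h,h',u$ lie in the centralizer $S\cong S_3$ of $(45)$ in $G$. Then one of $h,h'$ lies in $\langle g\rangle$ and the other is an involution.

There are three choices of $u$, and two choices of which factor lies in $\langle g\rangle$. If that factor is $g^{\pm1}$, the cell is a single cycle, which is fixed. If it is $1$, the fixed cycles are the three whose repeated involution lies in $S$. So $(45)$ fixes $3\cdot2\cdot5=30$ cycles. All of them have short distance $5$. Fifteen have long distance $0$, and fifteen have long distance $5$. Burnside's lemma now gives the first row of Table \ref{tab:orbits}.

\subsection{The reflection}
A $\tau$-orbit in $\cX/S_5$ contributes $2$ to $|\mathrm{Fix}(J)|+|\mathrm{Fix}(\tau J)|$ if it is $J$-invariant, and $0$ otherwise. We have
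\[
\tau J:\ x\longmapsto(x_1,\ x_1x_2x_1,\ x_3,\ x_3x_4x_3,\ h'uh'^{-1}).
\]
The class of $x$ is fixed by $J$ or $\tau J$ when the image of $x$ is $\alpha x\alpha^{-1}$ for some $\alpha\in S_5$. Since $S_5$ acts freely and both maps are involutions, $\alpha$ is unique and $\alpha^2=1$. In both cases $\alpha$ inverts $h$ and $h'$, and $\alpha u\alpha=h'uh'^{-1}$.

Put $\alpha_1=h\alpha$, $\alpha_2=\alpha h'$ and $\alpha_3=\alpha_2u$. The conditions just listed say that $\alpha,\alpha_1,\alpha_2,\alpha_3$ all have square one. Thus a cell together with such an $\alpha$ is the same as a quadruple $(\alpha,\alpha_1,\alpha_2,\alpha_3)$ of permutations of equal parity and square one, with
\[
\alpha_2\alpha_3\in C\qquad\text{and}\qquad |\alpha_1\alpha_3|=3 .
\]
The long distance is given by the orders of the products of $\alpha$ with the three involutions of $\langle\alpha_1,\alpha_3\rangle$. The short distance is given by the order of $\alpha_1\alpha_2$.

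Fix a quadruple and let $y\in\{h,h'\}$. Among the pairs $(a,b)\in C^2$ with $ab=y$, let $e_0(y)$ count those with $\alpha a\alpha=b$, and let $e_1(y)$ count those with $\alpha a\alpha=a$.
\begin{itemize}
\item If $|y|$ is $3$ or $5$, then $\alpha$ acts on the possible $a$ as a reflection of an odd cycle, so $e_0=e_1=1$.
\item If $|y|=2$, then $(e_0,e_1)$ is $(0,2)$ for even $\alpha$ and $(2,0)$ for odd $\alpha$.
\item If $y=1$, both equal the number of elements of $C$ commuting with $\alpha$. This is $15$ for $\alpha=1$ and $3$ otherwise.
\end{itemize}
The number of solutions of $Jx=\alpha x\alpha$ in the cell, plus the number of solutions of $\tau Jx=\alpha x\alpha$, is therefore
\[
e_0(h)e_0(h')+e_1(h)e_1(h')=2\omega .
\]
Here $\omega$ is the number of elements of $C$ commuting with $\alpha$ if $h$ or $h'$ is trivial, $\omega=2$ if $|h|=|h'|=2$, and $\omega=1$ otherwise.

So the number of $J$-invariant $\tau$-orbits is $\frac1{120}\sum\omega$, summed over all quadruples. The pairs $(\alpha_1,\alpha_3)$ form two $S_5$-orbits of size $60$, one even and one odd. We fix a representative of each and take half of the resulting total.

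\subsubsection*{Even case}
Take $\alpha_1=(12)(45)$ and $\alpha_3=(13)(45)$. Then $\alpha_2$ is $1$, with short distance $5$, or is $(14)(35)$ or $(15)(34)$, with short distance $1,4$.

There are $16$ choices of $\alpha$. The long distance is $5$ for $\alpha=1$, and $0$ for the three involutions of $\langle\alpha_1,\alpha_3\rangle$. It is $2$ for the six involutions fixing $4$ or $5$, and $1,4$ for the other six. We have $\omega=1$ except in the following cases:
\begin{itemize}
\item $\omega=15$ if $\alpha=\alpha_2=1$;
\item $\omega=3$ if $\alpha=\alpha_1$ or $\alpha=\alpha_2\ne1$;
\item $\omega=2$ if $\alpha=1\ne\alpha_2$, or if $\alpha_2=1$ and $\alpha\in\{(14)(25),(15)(24)\}$.
\end{itemize}
The sums of $\omega$ are $42$ and $34$ for short distances $\{1,4\}$ and $5$. They are $15,24,18,19$ for long distances $0,\{1,4\},2,5$.

\subsubsection*{Odd case}
Take $\alpha_1=(12)$ and $\alpha_3=(13)$. Then $\alpha_2$ is $(45)$, with short distance $5$, or is $(24)$ or $(25)$, with short distance $3$.

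Now $\alpha$ is any of the ten transpositions. The long distance is $0$ for $(12),(13),(23)$, is $5$ for $(45)$, and is $3$ for the other six. We have $\omega=1$ except in the following cases:
\begin{itemize}
\item $\omega=3$ if $\alpha=\alpha_1$ or $\alpha=\alpha_2$;
\item $\omega=2$ if $(\alpha,\alpha_2)$ is $((34),(25))$ or $((35),(24))$.
\end{itemize}
The sums of $\omega$ are $30$ and $14$ for short distances $3$ and $5$. They are $15,24,5$ for long distances $0,3,5$.

\begin{proof}[Proof of Theorem \ref{thm:classes}]
Adding the even and odd sums and halving gives the second row of Table \ref{tab:orbits}. The number of $\langle\tau,J\rangle$-orbits is the average of the first two rows. Lemma \ref{lem:double} completes the proof.
\end{proof}

\begin{table}[ht]
\[
\begin{array}{l|ccc|ccccc}
&\multicolumn{3}{c|}{\text{short}}&\multicolumn{5}{c}{\text{long}}\\
d&1,4&3&5&0&1,4&2&3&5\\ \hline
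\tau\text{-orbits}&135&153&74&47&116&99&82&18\\
J\text{-invariant }\tau\text{-orbits}&21&15&24&15&12&9&12&12\\ \hline
\text{classes}&78&84&49&31&64&54&47&15
\end{array}
\]
\caption{Orbits in $\cX/S_5$, sorted by the distance between the endpoints.}\label{tab:orbits}
\end{table}

\begin{remark}
In each half of Table \ref{tab:orbits}, the first row sums to $362$ and the last to $211$. These are the numbers of cusps, and of cusps up to reflection, found by computer in \cite{AAH}. Our count uses neither of them, nor the number $31$, so all three serve as checks.
\end{remark}

\section{Doubled polygons}\label{sect:doubled}

In this section $D$ is the doubled $n$-gon, so $p=n$ and $q=2$. Its Veech group was determined by Veech \cite{Ve92}, who used it to count periodic billiard trajectories, and the reduction modulo $n$ below is close to his approach. For other arithmetic invariants of these trajectories see McMullen \cite{McM}.

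\begin{proof}[Proof of Theorem \ref{thm:spheres}]
Identify $\Sigma$ with $\bZ/n$, so that $G$ consists of the maps $x\mapsto\pm x+c$. Every $t_i$ occurring in $\Omega$ is conjugate to an edge half-turn. So it is the map $x\mapsto v_i+v_{i+1}-x$, and a labelling is determined by its vertices.

For $a,b\in\bZ/n$, let $\lambda(a,b)$ be the labelling with
\[
v_i=ai+b\,i(i-1).
\]
Then $\lambda_0=\lambda(1,0)$ and $[\lambda(a,b)]=[\lambda(-a,-b)]$. Shifting the index gives $\rho^*[\lambda(a,b)]=[\lambda(a+2b,b)]$.

In Lemma \ref{lem:twist}, $h_j$ is translation by $4aj$, so $H_j$ is translation by $2aj(j+1)$. For both $i=-j$ and $i=j+1$ this equals $2ai(i-1)$. Hence $\tau^*[\lambda(a,b)]=[\lambda(a,b+2a)]$.

These two linear maps and $-I$ generate the level two congruence subgroup of $SL(2,\bZ)$. That group acts transitively on
\[
\cU=\{(a,b)\in(\bZ/n)^2:\ \gcd(a,b,n)=1,\ \ (a,b)\equiv(1,0)\bmod\gcd(2,n)\}.
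\]
So $(a,b)\mapsto[\lambda(a,b)]$ maps $\cU$ onto $\bar\Omega$, with fibers of equal size.

We have $v_k-v_0=k(a+(k-1)b)$, and $(a,b)\mapsto(a+(k-1)b,b)$ permutes $\cU$. Therefore $\mu_k(v,v)$ is the proportion of $\cU$ with $e\mid a$, where $e$ is the order of $k$ in $\bZ/n$. If $e$ is even, this proportion is zero, because $a$ is odd. If $e$ is odd, it is
\[
\phi_1(e)/\phi_2(e)=1/\psi(e),\qquad\text{where }\ \phi_r(e)=e^r\prod_{\ell\mid e}(1-\ell^{-r}).
\]
By Theorem \ref{thm:general}, a closed saddle connection exists exactly when some $k\in\{1,\dots,n-2\}$ has odd order. This happens exactly when $n$ is not a power of two.

For the constant, apply M\"obius inversion to $\sum_{k=1}^{e-1}\csc^2(k\pi/e)=(e^2-1)/3$. It shows that the sum of $\csc^2(k\pi/n)$ over the $k$ of order $e>1$ is $\phi_2(e)/3$. We sum over $1\le k\le n-1$ and remove the term $k=n-1$, which has order $n$:
\[
\sum_{k=1}^{n-2}\frac{\mu_k(v,v)}{\sin^2(k\pi/n)}
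=\sum_{e\mid m,\ e>1}\frac{\phi_1(e)}3-\frac{\epsilon}{\psi(n)\sin^2(\pi/n)}
=\frac{m-1}3-\frac{\epsilon}{\psi(n)\sin^2(\pi/n)} .
\]
Theorem \ref{thm:general} now gives the stated formula.

By the classification of regular maps on the sphere, the remaining Platonic surfaces of genus zero are the five solids. They are covered by Theorems \ref{thm:count} and \ref{thm:arith}.
\end{proof}

\section{Platonic surfaces made of triangles or squares}\label{sect:arith}

In this section $p\in\{3,4\}$, and $\Lambda$ is $\bZ[e^{i\pi/3}]$ or $\bZ[i]$ respectively. It is the vertex set of the tiling of the plane by $p$-gons. The surfaces $D\smallsetminus\Sigma$ and $\mathbb C\smallsetminus\Lambda$ have the same tiled universal cover, whose rotation group is $\hat G=\bZ/p*\bZ/2$. Both $G$ and the rotation group $\Lambda\rtimes\Lambda^\times$ of the plane tiling are quotients of $\hat G$. The kernel of the second quotient is normally generated by the rotation through $2\pi$ about a vertex.

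\begin{lemma}\label{lem:trivial}
If $D$ has a closed saddle connection, then the rotation through $2\pi$ about any vertex fixes every vertex.
\end{lemma}

\begin{proof}
Let $\sigma$ be a closed saddle connection at $v$. It develops to a segment from $0$ to a primitive vector $x\in\Lambda$. Complete $x$ to a basis $x,x'$. The triangle with corners $0,x,x'$ contains no other point of $\Lambda$, so it maps to $D$ by a local isometry extending $\sigma$.

The midpoints of its sides map to edge midpoints or, for $p=4$, to face centers. Let $y_0,y_1,y_2\in G$ be the half-turns about them, in cyclic order starting with $\sigma$. Each $y_i$ exchanges the ends of its side and carries the triangle across that side. So the images of the triangle under $\langle y_0,y_1,y_2\rangle$ cover $D$, and this group is transitive on $\Sigma$. Thus $G$ is generated by the $y_i$ and the cyclic stabilizer $G_v$. As in \eqref{eq:product}, $y_2y_1y_0$ is a rotation through $\pi$ about $v$.

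Since $\sigma$ is closed, $y_0\in G_v$, and hence $c=y_2y_1\in G_v$. The element $c$ is centralized by $G_v$ and inverted by $y_1$ and $y_2$. So $\langle c\rangle$ is normal in $G$. It fixes $v$, and therefore it fixes every vertex. Finally, $c^2=(cy_0)^2$ is a rotation through $2\pi$ about $v$, and its conjugates give the other vertices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arith}]
Suppose $D$ has a closed saddle connection $\sigma$ at $v$, and develop $D$ with $v$ at $0$. By Lemma \ref{lem:trivial}, the action of $\hat G$ on $\Sigma$ factors through $\Lambda\rtimes\Lambda^\times$. The stabilizer of $v$ contains $\Lambda^\times$, so it is $I\rtimes\Lambda^\times$ for an ideal $I$, and $|\Sigma|=|\Lambda/I|$.

The reflection of $D$ in an edge at $v$ shows that $I=\bar I$. So $I$ is generated by an integer $r\ge1$, or by $r$ times the ramified prime, which is $\sqrt{-3}$ or $1+i$. Let $\sigma$ develop to the primitive vector $x$. The half-turn about $x/2$ takes $0$ to $x$, and it acts on $\Sigma$ as $y_0$, which fixes $v$. Thus $x\in I$, which forces $r=1$. So $|\Sigma|\in\{1,3\}$ for triangles, and $|\Sigma|\in\{1,2\}$ for squares.

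For the converse, we may assume that no edge is closed. If $p=4$ and $|\Sigma|\le2$, the two vertices alternate around each square, so its diagonals are closed. If $p=3$ and $|\Sigma|\le3$, every triangle contains all three vertices. The long diagonal of the rhombus formed by two adjacent triangles is then closed.
\end{proof}

\end{document}
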